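\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\la}{\lambda}
\newcommand{\one}{\mathrm{1}}
\newcommand{\Spec}{\mathtt{Spec}}
\newcommand{\Var}{\operatorname{var}}
\newcommand{\weight}{\mathbf{wt}}

\title{Sums of GUE matrices and concentration of hives from non-colliding Brownian motions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
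The sum of two independent $n \times n$ GUE matrices gives rise to a random \emph{augmented hive}. Narayanan, Sheffield and Tao showed that the entries of this hive have variance $o(n^4)$. We give a short proof of their theorem, which also yields the optimal bound $O(n^2)$ and subgaussian tails. The ingredients are the classical description of the GUE minor process by Brownian last passage percolation; a path switching argument, which shows that the hive inequalities confine the Brownian paths to a convex set; and the Pr\'ekopa--Leindler inequality.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Hives, Gelfand--Tsetlin patterns, and sums of Hermitian matrices}

Fix an integer $n \geq 2$. We write $\Spec$ for the closed convex cone $\{x \in \R^n : x_1 \geq \dots \geq x_n\}$, and set
$$ V(x) \coloneqq \prod_{1 \leq i<j \leq n} (x_i - x_j), \qquad T \coloneqq \{(i,j) \in \Z^2 : 0 \leq i \leq j \leq n\}. $$

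\begin{definition}[Hives and augmented hives]
A \emph{hive} is a function $h \colon T \to \R$, normalized by $h(0,0)=0$, that obeys the rhombus inequalities
\begin{align}
h(i-1,j) + h(i+1,j+1) &\leq h(i,j) + h(i,j+1), \label{rh-1}\\
h(i-1,j+1) + h(i,j) &\leq h(i-1,j) + h(i,j+1), \label{rh-2}\\
h(i-1,j-1) + h(i,j+1) &\leq h(i-1,j) + h(i,j) \label{rh-3}
\end{align}
for $1 \leq i \leq j \leq n-1$. Its \emph{boundary data} $\la,\mu,\nu$ are its increments along the three sides of $T$:
\begin{equation}\label{boundary}
\begin{gathered}
\la_k = h(0,k) - h(0,k-1), \qquad \mu_k = h(k,n) - h(k-1,n), \\
\nu_k = h(k,k) - h(k-1,k-1).
\end{gathered}
\end{equation}
The rhombus inequalities force $\la,\mu,\nu \in \Spec$.

A \emph{Gelfand--Tsetlin pattern} with \emph{spectrum} $x$ is a real array $(x_{i,j})_{1 \leq i \leq j \leq n}$ with $x_{i,n} = x_i$ and
\begin{equation}\label{interlacing}
x_{i,j+1} \geq x_{i,j} \geq x_{i+1,j+1} \qquad (1 \leq i \leq j \leq n-1).
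\end{equation}
An \emph{augmented hive} $(h,\gamma)$ consists of a hive $h$ and a Gelfand--Tsetlin pattern $\gamma$ whose spectrum is the third boundary tuple $\nu$ of $h$.
\end{definition}

Hives come from the work of Knutson and Tao \cite{KT1,KT2} on Horn's problem: a hive with boundary data $\la,\mu,\nu$ exists exactly when $\la,\mu,\nu$ are the spectra of some Hermitian matrices $A$, $B$, $A+B$. There is also a probabilistic version. If $A,B$ are independent and unitarily invariant with given simple spectra $\la,\mu$, then the spectrum of $A+B$ is distributed as the tuple $\nu$ of a uniformly random augmented hive with these $\la,\mu$; see \cite{KT2,CZ}. These facts motivate the model below, but the proof does not use them.

\subsection{GUE boundary data and the large $n$ limit}

By a \emph{GUE matrix} we mean a random $n \times n$ Hermitian matrix $M$ with density proportional to $\exp(-\frac12 \operatorname{tr} M^2)$. Fix $\sigma_\la,\sigma_\mu>0$, and abbreviate
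$$ s \coloneqq \sigma_\la^2 n, \qquad t \coloneqq \sigma_\mu^2 n. $$
When $A/\sqrt{s}$ and $B/\sqrt{t}$ are independent GUE matrices, the associated augmented hive has density proportional to
\begin{equation}\label{law}
\exp\left( -\frac{|\la|^2}{2s} - \frac{|\mu|^2}{2t} \right) V(\la) V(\mu)
\end{equation}
with respect to Lebesgue measure on the $n(n+1)$-dimensional cone of all augmented hives.

The natural scale for the entries of such a hive is $n^2$. The main theorem of Narayanan, Sheffield and Tao \cite[Theorem 1]{NST} states that $\Var h(v) = o(n^4)$ uniformly in $v \in T$, so that fluctuations vanish at this scale. Building on this, and on estimates of Tao \cite{Tao}, Narayanan proved that the rescaled hive converges to a deterministic limit \cite{Nar1}, and later treated sums of three matrices \cite{Nar2}. For deterministic boundary data there is a large deviation principle of Narayanan and Sheffield \cite{NS}, whose surface tension was recently shown to be strictly convex by Narayanan and Vu \cite{NV}.

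We reprove the theorem of \cite{NST} in the following stronger form.

\begin{theorem}[Concentration of GUE hives]\label{main}
Let $(h,\gamma)$ be a random augmented hive with law \eqref{law}. Then for all $(i,j) \in T$ and $\theta \in \R$,
\begin{equation}\label{laplace}
\E \exp\big( \theta (h(i,j) - \E h(i,j)) \big) \leq \exp\left( \frac{\theta^2 (js+it)}{2} \right).
\end{equation}
Consequently
\begin{equation}\label{variance}
\Var h(i,j) \leq n(\sigma_\la^2 j + \sigma_\mu^2 i) \leq (\sigma_\la^2+\sigma_\mu^2) n^2,
\end{equation}
and in particular $\Var h(v) = o(n^4)$ as $n \to \infty$, uniformly in $v \in T$.
\end{theorem}

\begin{remark}[Sharpness]
Adding a linear function of $(i,j)$ to $h$ affects neither the rhombus inequalities nor $V(\la), V(\mu), V(\nu)$. The density of $h$, given in \eqref{hive-law} below, therefore factorizes: the sums $\sum_k \la_k$ and $\sum_k \mu_k$ are independent Gaussians of variances $ns$ and $nt$, and are independent of the function $h(i,j) - \frac{j}{n}\sum_k \la_k - \frac{i}{n} \sum_k \mu_k$. Hence $\Var h(i,j) \geq \sigma_\la^2 j^2 + \sigma_\mu^2 i^2$. So \eqref{variance} has the right order whenever $j$ is comparable to $n$, and is an equality at $(n,n)$.
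\end{remark}

\subsection{Methods of proof}

The argument in \cite{NST} uses the octahedron recurrence and Speyer's formula to write $h(v)$ as a maximum, over lozenge tilings, of linear statistics of two GUE minor processes. The maximum is controlled by Klartag's bound on the KLS constant. The linear statistics are controlled by eigenvalue rigidity, the decorrelation of eigenvalue gaps due to Cipolloni, Erd\H{o}s and Schr\"oder, and determinantal calculations. We need none of these tools, and we work with a fixed $n$ throughout.

The inequalities \eqref{rh-1}, \eqref{rh-2} say that the differences $h(i,j)-h(i-1,j)$ form a Gelfand--Tsetlin pattern. We take this pattern to be a single GUE minor process, and realize it by last passage percolation across a Brownian motion $W$ in $\R^n$. Each entry $h(i,j)$ then becomes a Lipschitz function of $(\la,W)$. The main point is that the remaining inequalities \eqref{rh-3} hold if and only if
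$$ \la + W(1) - W(r) \in \Spec \quad \text{for all } 0 \leq r \leq 1, $$
and this is a \emph{convex} constraint on $(\la,W)$. The random hive is thus a Lipschitz image of a Gaussian measure with a log-concave weight, and such a measure obeys Gaussian concentration.

Most of the individual steps have precedents. The equivalence just stated is a continuous form of the dictionary between two versions of the Littlewood--Richardson rule, one counting hives and the other counting Littelmann paths that stay in the Weyl chamber \cite{Lit}. The Brownian version of Littelmann's theory is due to Biane, Bougerol and O'Connell \cite{BBO1,BBO2}. We prove the equivalence directly, from a tropical Pl\"ucker relation of a kind that is standard for planar networks \cite{DKK}; maximal path weights in such networks were related to hives by Alekseev, Podkopaeva and Szenes \cite{APS}. Wu \cite{Wu} obtained estimates for Dyson Brownian motion by viewing it as a log-concave perturbation of Wiener measure; see also \cite{BKM}. What appears to be new is the use of this path space convexity to prove concentration of hives.

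The results quoted without proof are the Pr\'ekopa--Leindler inequality and two exact descriptions of the GUE minor process (Proposition \ref{gue-facts}). Neither description involves hives or any asymptotics in $n$.

\section{Concentration for log-concave perturbations of Gaussian measures}

The Pr\'ekopa--Leindler inequality \cite{Pre} states that if $0<\kappa<1$, and $u,v,g \colon \R^d \to [0,\infty)$ are measurable functions with $u(x)^{1-\kappa} v(y)^\kappa \leq g((1-\kappa)x+\kappa y)$ for all $x,y$, then $(\int u)^{1-\kappa} (\int v)^\kappa \leq \int g$. It has the following well known consequence; the argument goes back to Maurey \cite{Mau} and Bobkov--Ledoux \cite{BL}.

\begin{lemma}[Gaussian concentration with a log-concave weight]\label{conc}
Let $\rho \colon \R^d \to [0,\infty)$ be log-concave and of at most polynomial growth, and let $\eta$ be a probability measure with density $p(x)$ proportional to $\rho(x) e^{-|x|^2/2}$. If $f \colon \R^d \to \R$ is $\ell$-Lipschitz, then
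$$ \E_\eta\, e^{\theta (f - \E_\eta f)} \leq e^{\theta^2 \ell^2/2} \qquad \text{for all } \theta \in \R. $$
\end{lemma}

\begin{proof}
Log-concavity of $\rho$ gives
$$ p(x)^{1-\kappa} p(y)^\kappa \leq e^{-\kappa(1-\kappa)|x-y|^2/2}\, p((1-\kappa)x+\kappa y), $$
and the Lipschitz bound gives $\theta(f(y)-f(x)) - |x-y|^2/2 \leq \theta^2\ell^2/2$. So the Pr\'ekopa--Leindler inequality applies to
$$ u = e^{-\kappa\theta f} p, \qquad v = e^{(1-\kappa)\theta f} p, \qquad g = e^{\kappa(1-\kappa)\theta^2\ell^2/2} p, $$
and shows that
$$ \left(\E_\eta\, e^{-\kappa\theta f}\right)^{1/\kappa} \left(\E_\eta\, e^{(1-\kappa)\theta f}\right)^{1/(1-\kappa)} \leq e^{\theta^2\ell^2/2}. $$
All exponential moments of $f$ are finite, so the left-hand side tends to $e^{-\theta \E_\eta f}\, \E_\eta e^{\theta f}$ as $\kappa \to 0$.
\end{proof}

\section{Last passage percolation and the rhombus inequalities}

This section is deterministic. Let $w \colon [0,1] \to \R^n$ be a continuous path with $w(0)=0$.

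\begin{definition}[Trajectories and last passage values]
Let $I \subset \{1,\dots,n\}$. A \emph{trajectory to $I$} is a right-continuous step function $P$ from $[0,1]$ to the subsets of $\{1,\dots,n\}$ such that
\begin{itemize}
\item $P(0) = \{1,\dots,|I|\}$ and $P(1)=I$;
\item each jump time lies in $(0,1)$, and at each jump a single element $k$ moves to the site $k+1$, which must be vacant.
\end{itemize}
Its \emph{weight} is the sum of the increments of $w$ at the occupied sites:
\begin{equation}\label{weight}
\weight(P) \coloneqq \sum_{k=1}^n \int_0^1 \one_{k \in P(r)}\, dw_k(r) = \sum_{k \in I} w_k(1) + \sum_{(r,k)} \big(w_k(r) - w_{k+1}(r)\big),
\end{equation}
where the last sum is over the jumps, $(r,k)$ denoting a move from $k$ to $k+1$ at time $r$. Let $L(I)$ be the supremum of $\weight(P)$ over all trajectories to $I$. For $(i,j) \in T$ we put
$$ F_w(i,j) \coloneqq L(\{j-i+1,\dots,j\}). $$
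\end{definition}

Trajectories to $\emptyset$ and to $\{1,\dots,j\}$ are constant, so
\begin{equation}\label{F-boundary}
F_w(0,j) = 0, \qquad F_w(j,j) = w_1(1)+\dots+w_j(1).
\end{equation}

\begin{lemma}[Tropical Pl\"ucker relation]\label{switch}
Let $K \subset \{1,\dots,n\}$, and let $x,y,z$ be distinct elements of $\{1,\dots,n\} \setminus K$, in any order. Writing $Kxy$ for $K \cup \{x,y\}$ and so on, one has
$$ L(Kxy) + L(Kz) \leq \max\big( L(Kyz) + L(Kx),\ L(Kxz) + L(Ky) \big). $$
\end{lemma}

\begin{proof}
Let $P,Q$ be trajectories to $Kxy$ and $Kz$ respectively. We must bound $\weight(P)+\weight(Q)$ by the right-hand side. As \eqref{weight} is continuous in the jump times, we may assume that $P$ and $Q$ never jump simultaneously.

Draw $n$ wires $[0,1] \times \{k\}$, directed by increasing time. For each jump $(r,k)$ of $P$ or $Q$, add a rung directed from $(r,k)$ to $(r,k+1)$. This gives a finite directed graph, whose vertices are the ends of the wires and the \emph{interior} vertices at the ends of the rungs. Give each segment of the $k^{\mathrm{th}}$ wire the corresponding increment of $w_k$ as its weight, and give the rungs weight zero. Call a set of edges \emph{balanced} if its in-degree equals its out-degree at every interior vertex. We identify $P,Q$ with the balanced sets of edges that they use. Conversely, since the rungs occur at distinct times, any balanced set whose edges at time $0$ occupy an initial segment of $\{1,\dots,n\}$ is a trajectory, and its weight is its total edge weight.

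Color the edges of $P \setminus Q$ red and those of $Q \setminus P$ blue. The only colored edges at the ends of wires are the red ones at $(1,x)$, $(1,y)$, $(0,|K|+2)$ and the blue one at $(1,z)$. Starting from $(1,x)$, walk backwards along red edges and forwards along blue edges, never repeating an edge. At each interior vertex, balance of $P$ and $Q$ gives
$$ \#\{\text{red out}\} + \#\{\text{blue in}\} = \#\{\text{red in}\} + \#\{\text{blue out}\}. $$
The left side counts the ways to arrive and the right side counts the ways to leave, so the walk cannot get stuck there. It therefore stops at the end of a wire, and the only ends at which it can arrive are $(1,z)$ and $(0,|K|+2)$.

Now move the red edges of the walk from $P$ to $Q$, and the blue ones from $Q$ to $P$. The total weight is unchanged. Both sets stay balanced, because at each visit to an interior vertex the arriving edge and the leaving edge have opposite effects on in-degree minus out-degree. If the walk stops at $(1,z)$, the new sets are trajectories to $Kyz$ and $Kx$. If it stops at $(0,|K|+2)$, they are trajectories to $Ky$ and $Kxz$.
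\end{proof}

\begin{proposition}[The third family of rhombi]\label{key}
Fix $1 \leq j \leq n-1$, and write
\begin{align*}
R_i &\coloneqq F_w(i,j+1) + F_w(i-1,j-1) - F_w(i,j) - F_w(i-1,j),\\
D_j(r) &\coloneqq \big(w_{j+1}(1) - w_{j+1}(r)\big) - \big(w_j(1) - w_j(r)\big).
\end{align*}
Then
$$ \max_{1 \leq i \leq j} R_i = \max_{0 \leq r \leq 1} D_j(r). $$
\end{proposition}

\begin{proof}
For $1 \leq i \leq j$, let $I_i$ be the set $\{j-i+1,\dots,j\}$ with $j$ replaced by $j+1$, and put
$$ d_i \coloneqq L(I_i) - F_w(i,j). $$
We show that both sides equal $\max_i d_i$.

In a trajectory to $I_i$, only the largest element ever occupies the site $j$, and it moves on to $j+1$ at some time $r$. Suppressing this jump subtracts $D_j(r)$ from the weight and leaves a trajectory to $\{j-i+1,\dots,j\}$. Thus $d_i \leq \max D_j$. When $i=j$ there is no other jump and $r \in (0,1)$ is arbitrary, so $d_j = \max D_j$. Hence $\max_i d_i = \max D_j$.

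Next, $d_1 = R_1$ by definition. For $2 \leq i \leq j$, apply Lemma \ref{switch} to $K = \{j-i+2,\dots,j-1\}$ (which is empty if $i=2$) and the three elements $j-i+1$, $j$, $j+1$. It says that each of the numbers
$$ F_w(i,j+1) + F_w(i-1,j-1), \qquad L(I_i) + F_w(i-1,j), \qquad F_w(i,j) + L(I_{i-1}) $$
is at most the maximum of the other two. After subtracting $F_w(i,j)+F_w(i-1,j)$, these numbers become $R_i$, $d_i$, $d_{i-1}$. So
$$ R_i \leq \max(d_i,d_{i-1}), \qquad d_i \leq \max(R_i,d_{i-1}). $$
The first inequality gives $\max_i R_i \leq \max_i d_i$, and the second gives the reverse bound by induction on $i$.
\end{proof}

\begin{example}
For $j=2$, the definitions give
$$ R_1 = \max_{r \leq r'} \big(D_1(r) + D_2(r')\big) - \max D_1, \qquad R_2 = \max_{r \geq r'} \big(D_1(r) + D_2(r')\big) - \max D_1. $$
Each is a difference of convex functions of $w$, but their maximum is the convex function $\max D_2$.
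\end{example}

Given $\la \in \R^n$, define $H_{\la,w} \colon T \to \R$ by
\begin{equation}\label{H-def}
H_{\la,w}(i,j) \coloneqq \la_1 + \dots + \la_j + F_w(i,j).
\end{equation}
By \eqref{F-boundary}, its first and third boundary tuples \eqref{boundary} are $\la$ and $\nu = \la + w(1)$. For this function, \eqref{rh-3} reads $R_i \leq \la_j - \la_{j+1}$. By Proposition \ref{key}, $H_{\la,w}$ therefore obeys all of the inequalities \eqref{rh-3} if and only if $D_j(r) \leq \la_j - \la_{j+1}$ for all $j$ and $r$, that is, if and only if
\begin{equation}\label{noncollide}
\la + w(1) - w(r) \in \Spec \quad \text{for all } 0 \leq r \leq 1.
\end{equation}

\section{A Brownian representation of the GUE hive}

The \emph{minor process} of a Hermitian matrix is the Gelfand--Tsetlin pattern whose $j^{\mathrm{th}}$ row $\mu_{1,j} \geq \dots \geq \mu_{j,j}$ lists the eigenvalues of the top left $j \times j$ minor. We use the following known facts.

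\begin{proposition}[The GUE minor process]\label{gue-facts}
Let $(\mu_{i,j})$ be the minor process of $\sqrt{t} M$, where $M$ is a GUE matrix, and let $\mu$ be its spectrum.
\begin{itemize}
\item[(i)] The Gelfand--Tsetlin patterns with a given spectrum $x \in \Spec$ have $\binom{n}{2}$-dimensional volume $V(x)/\prod_{k=1}^{n-1} k!$. On the cone of all patterns, $(\mu_{i,j})$ has density proportional to $V(\mu) e^{-|\mu|^2/2t}$.
\item[(ii)] If $W/\sqrt{t}$ is a standard Brownian motion in $\R^n$, then the arrays
$$ \big(F_W(i,j)\big)_{1 \leq i \leq j \leq n} \qquad \text{and} \qquad (\mu_{1,j} + \dots + \mu_{i,j})_{1 \leq i \leq j \leq n} $$
have the same joint law.
\end{itemize}
\end{proposition}

\begin{proof}
The volume formula, and the fact that the minor process is uniform given $\mu$, are in \cite{Bar}. Since $\mu$ has density proportional to $V(\mu)^2 e^{-|\mu|^2/2t}$ on $\Spec$ \cite{Meh}, we obtain (i).

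Part (ii) is the Brownian limit of the RSK correspondence. It goes back to \cite{Bar,GTW} for the largest eigenvalues and to \cite{BJ,OY} for the full spectrum. For the whole array it is \cite[Theorem 1]{BGH}, which is stated with $F_W(i,j)$ replaced by
$$ \sup \sum_{a=1}^i \int_0^1 dW_{\pi_a(r)}(r), $$
the supremum being over right-continuous non-decreasing $\pi_1,\dots,\pi_i \colon [0,1] \to \{1,\dots,j\}$ with $\pi_1 < \dots < \pi_i$ pointwise. We check that this is the same quantity. Listing the elements of a trajectory in increasing order gives such a family. Conversely, given a family, let $r_{a,m}$ be the first time at which $\pi_a \geq a+m$ (or $1$ if there is none), for $1 \leq a \leq i$ and $1 \leq m \leq j-i$. Then $r_{a+1,m} \leq r_{a,m} \leq r_{a,m+1}$, and the weight of the family is the last expression in \eqref{weight}, with $I = \{j-i+1,\dots,j\}$ and jumps $(r_{a,m},a+m-1)$. An arbitrarily small perturbation respecting these inequalities makes the times distinct elements of $(0,1)$, and they then define a trajectory to $I$.
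\end{proof}

Integrating out $\gamma$ in \eqref{law} by part (i), we find that the hive $h$ in Theorem \ref{main} has density proportional to
\begin{equation}\label{hive-law}
\exp\left( -\frac{|\la|^2}{2s} - \frac{|\mu|^2}{2t} \right) V(\la) V(\mu) V(\nu)
\end{equation}
on the cone of hives.

Let $\E_0$ denote expectation for the Gaussian model in which $\la/\sqrt{s}$ is a standard Gaussian vector in $\R^n$ and $W/\sqrt{t}$ is an independent standard Brownian motion in $\R^n$. Define
$$ \rho(\la,w) \coloneqq \begin{cases} V(\la)\, V(\la+w(1)) & \text{if \eqref{noncollide} holds,} \\ 0 & \text{otherwise.} \end{cases} $$
The pairs $(\la,w)$ obeying \eqref{noncollide} form a convex set. On this set $\la$ and $\la+w(1)$ lie in $\Spec$ (take $r=1$ and $r=0$), so $\rho$ is a product of non-negative linear forms there. Thus \emph{$\rho$ is log-concave}.

\begin{proposition}[Brownian representation]\label{rep}
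One has $0 < \E_0 \rho(\la,W) < \infty$, and the hive $h$ in Theorem \ref{main} satisfies
$$ \E \Phi(h) = \frac{\E_0 \big[ \Phi(H_{\la,W})\, \rho(\la,W) \big]}{\E_0 \rho(\la,W)} $$
for every non-negative measurable function $\Phi$.
\end{proposition}

\begin{proof}
The tuple $\la$ and the differences $\mu_{i,j} \coloneqq h(i,j) - h(i-1,j)$ are linear coordinates on the space of functions $h \colon T \to \R$ with $h(0,0)=0$. In these coordinates $\mu_i = \mu_{i,n}$, and \eqref{rh-1}, \eqref{rh-2} are the interlacing inequalities \eqref{interlacing}. By Proposition \ref{gue-facts}(ii), the differences of $H_{\la,W}$ have the law of the minor process of $\sqrt{t}M$, and they are independent of $\la$. So by Proposition \ref{gue-facts}(i), in the Gaussian model $H_{\la,W}$ has density proportional to
$$ \exp\left( -\frac{|\la|^2}{2s} - \frac{|\mu|^2}{2t} \right) V(\mu) $$
on the cone cut out by \eqref{rh-1}, \eqref{rh-2}. Since \eqref{noncollide} is equivalent to \eqref{rh-3}, the weight $\rho(\la,W)$ is a function of $H_{\la,W}$, namely $V(\la)V(\nu)$ times the indicator of \eqref{rh-3}. Multiplying the density by this function gives exactly \eqref{hive-law}.
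\end{proof}

\section{Conclusion of the argument}

It remains to apply Lemma \ref{conc} to a finite-dimensional approximation of $W$.

\begin{proof}[Proof of Theorem \ref{main}]
Fix $(i,j) \in T$ and $\theta \in \R$. For $N \geq 1$, let $W^N$ be the piecewise linear path that agrees with $W$ at the times $0,\frac1N,\dots,1$, and put
$$ f_N \coloneqq H_{\la,W^N}(i,j), \qquad \rho_N \coloneqq \rho(\la,W^N). $$
The pair $(\la,W^N)$ is a linear function of the standard Gaussian vector $\xi \in \R^{n(N+1)}$ formed by $\la/\sqrt{s}$ and the normalized increments of $W$, and
$$ |\xi|^2 = \frac{|\la|^2}{s} + \frac1t \int_0^1 |\dot W^N(r)|^2\, dr. $$
In particular $\rho_N$ is a log-concave function of $\xi$ of polynomial growth. Also $\rho_N \geq \rho(\la,W)$, because $\Spec$ is convex and $W^N(1)=W(1)$; so $\E_0 \rho_N > 0$.

By \eqref{weight} and \eqref{H-def}, $f_N$ is the supremum of the linear forms
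$$ \xi \mapsto \sum_{k=1}^j \la_k + \int_0^1 \sum_{k \in P(r)} \dot W^N_k(r)\, dr $$
over trajectories $P$ to $\{j-i+1,\dots,j\}$. As $P(r)$ always has $i$ elements, Cauchy--Schwarz bounds each form in absolute value by $\sqrt{js+it}\, |\xi|$. Hence $f_N$ is a $\sqrt{js+it}$-Lipschitz function of $\xi$, and Lemma \ref{conc} gives
\begin{equation}\label{finite}
\frac{\E_0 [e^{\theta f_N} \rho_N]}{\E_0 \rho_N} \leq \exp\left( \theta\, \frac{\E_0 [f_N \rho_N]}{\E_0 \rho_N} + \frac{\theta^2 (js+it)}{2} \right).
\end{equation}

Now let $N \to \infty$ with $n$ fixed. A trajectory has at most $n^2$ jumps, so by \eqref{weight} the map $w \mapsto F_w(i,j)$ is Lipschitz for the uniform norm. Therefore $f_N \to H_{\la,W}(i,j)$, and $|f_N| \leq C_n (|\la| + \|W\|_\infty)$ with $C_n$ independent of $N$. If \eqref{noncollide} holds for $W$, it holds for every $W^N$. If it fails for $W$, it fails for $W^N$ once $N$ is large, as $\Spec$ is closed. Thus $\rho_N \to \rho(\la,W)$, while $\rho_N \leq |V(\la) V(\la+W(1))|$. Since $|\la| + \|W\|_\infty$ has Gaussian tails, dominated convergence applies to each expectation in \eqref{finite}. By Proposition \ref{rep}, the limiting inequality is \eqref{laplace}. Comparing the terms of order $\theta^2$ as $\theta \to 0$ gives \eqref{variance}.
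\end{proof}

\begin{remark}[One deterministic side]
The randomness of $\la$ is not needed. Fix any $\la$ with $\la_1 > \dots > \la_n$, and use the density \eqref{law} on the augmented hives with this first boundary tuple. This corresponds to adding a multiple of a GUE matrix to a matrix with spectrum $\la$. The proofs above apply with $\la$ held fixed (the normalization is positive because \eqref{noncollide} holds whenever $\|w\|_\infty$ is small), and give \eqref{laplace} with $js+it$ replaced by $it$. In particular $\Var h(i,j) \leq \sigma_\mu^2 n i$, uniformly in $\la$.
\end{remark}

\section{Open questions}

\begin{enumerate}
\item Theorem \ref{main} shows that the variables $(h(v) - \E h(v))/n$ are tight. Do they converge to a Gaussian field on the rescaled triangle, and with what covariance?
\item Concentration for general deterministic $\la$ and $\mu$ is asked about in \cite{NST}. Our argument does not cover this case, because prescribing $\mu$ is not a convex constraint on $W$. Is the variance still $O(n^2)$ when the entries of $\la$ and $\mu$ are $O(n)$?
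\end{enumerate}

\end{document}
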